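\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\pbd}{\psi_{\mathrm{bd}}}

\begin{document}

\title{A short proof of the O--Sui eigenvalue thresholds for the
vertex-connectivity of regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For $2\le t\le r-1$, O and Sui found a lower bound on the second largest
eigenvalue of a connected $r$-regular graph with vertex-connectivity at most
$t$, and they decided when it is attained. For $t<\frac{r+2}{2}$ the bound takes
one of two forms, selected by the sign of a polynomial $W(r,t)$ of degree five.
We give a shorter proof of their whole theorem. The main new observation is that
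$W(r,t)$ is, up to a negative factor, the product of two values of the cubic
$z(z-t)(2z-t)-t(t-1)(z+t-1)$. This explains the sign criterion and reduces the
nonvanishing of $W$ to one congruence. It also shows that $W(r,t)$ changes sign
at most once for each $r$, as O and Sui had observed for $r\le400$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. The adjacency eigenvalues of a graph $G$ are
written $\lambda_1(G)\ge\lambda_2(G)\ge\cdots\ge\lambda_{\min}(G)$, and its
Laplacian eigenvalues $0=\mu_1(G)\le\mu_2(G)\le\cdots$. Thus
$\mu_2(G)=r-\lambda_2(G)$ when $G$ is $r$-regular. We use $\kappa(G)$ for the
vertex-connectivity, $\overline G$ for the complement, and $e(A,B)$ for the
number of edges between disjoint vertex sets $A$ and $B$.

A theorem of Fiedler~\cite{F} states that every non-complete graph satisfies
\begin{equation}\label{eq:fiedler}
  \mu_2(G)\le\kappa(G),
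\end{equation}
and the case of equality is described in~\cite{KMNS}. For regular graphs one can
ask for the best bound on $\lambda_2$ that guarantees a prescribed connectivity;
see Abiad et al.~\cite{ABMOZ}. For edge-connectivity the answer is due to
Cioab\u{a}~\cite{C} and to O, Park, Park and Zhang~\cite{OPPZ}. For
vertex-connectivity, Zhang and Wang~\cite{ZW} settled the case of a cut vertex.
Zhang settled cuts of size two for $r\ge4$ and gave a bound for all sizes; his
results are recalled in the introductions of~\cite{OS,WZ}. Wang and
Zhou~\cite{WZ} obtained further bounds when the degree is large compared with
the cut. Our subject is the theorem of O and Sui~\cite{OS}, which covers all
cuts of size at least two.

Following~\cite{OS}, call $c$ a \emph{threshold} for $(r,t)$ if
$\lambda_2(G)\ge c$ for all connected $r$-regular graphs $G$ with
$\kappa(G)\le t$. Such a graph with $\lambda_2(G)=c$ is \emph{extremal}, and the
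threshold is \emph{sharp} if an extremal graph exists. For
$2\le t<\frac{r+2}{2}$ put
\[
  \psi(r,t)=\frac{r-1+\sqrt{(r+1)^2-2rt}}{2},\qquad
  \eta_0=\frac{r-1+\sqrt{(r+1)^2-4t(t-1)}}{2},
\]
and let $\pbd(r,t)$ be the larger root of
\begin{equation}\label{eq:psibd}
  x^2+(t-\eta_0)x-\eta_0-(t-1)(r-t).
\end{equation}
For all $r$ and $t$ put
\begin{equation}\label{eq:W}
\begin{aligned}
  W(r,t)=\;&(12t^2-20t+8)r^3+(-33t^3+88t^2-80t+24)r^2\\
  &+(12t^4-56t^3+104t^2-84t+24)r-4t^5+16t^4-32t^3+40t^2-28t+8.
\end{aligned}
\end{equation}

\begin{thm}[O and Sui~\cite{OS}]\label{thm:main}
For integers $r$ and $t$ with $2\le t\le r-1$ we have $W(r,t)\ne0$, and the
following statements hold.
\begin{enumerate}
\item[$(i)$] For $t\ge\frac{r+2}{2}$, the number $r-t$ is a sharp threshold for
$(r,t)$.

\item[$(ii)$] For $t<\frac{r+2}{2}$ and $W(r,t)>0$, the number $\psi(r,t)$ is a
threshold for $(r,t)$. It is sharp exactly when $r$ is even and some integer $k$
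with $1\le k\le\frac r2$ satisfies
\[
  r\mid 2k(k-1)\qquad\text{and}\qquad t=\frac{2k(r+1-k)}{r}.
\]
Each extremal graph is then made of two cliques of order $r+1-k$ separated by an
independent set of $t$ vertices, each with $\frac r2$ neighbors in either
clique. Its order is $2(r+1-k)+t$, and its second largest eigenvalue is $r-k$.

\item[$(iii)$] For $t<\frac{r+2}{2}$ and $W(r,t)<0$, the number $\pbd(r,t)$ is
smaller than $\psi(r,t)$ and is a threshold for $(r,t)$. It is sharp exactly
when $(r+1)^2-4t(t-1)=D^2$ for some integer $D$ with $1\le D\le r-1$. Each
extremal graph is then made of cliques of orders $r+1-t$ and $\frac{r+1+D}{2}$
separated by an independent set of $t$ vertices that is completely joined to the
smaller clique. Its order is $\frac{3(r+1)+D}{2}$.
\end{enumerate}
\end{thm}

We give a complete proof that uses no result of~\cite{OS}, but several of its
ideas come from that paper. These are the three-part quotient and the
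constraints on its entries, the reduction to the endpoints of an arc
parametrized by a sum, the shapes of the extremal graphs, and the eigenvector
argument showing that $r$ is even in $(ii)$. The simplifications are as follows.

First, the two endpoints are compared in~\cite{OS} by squaring twice. This leads
to a polynomial identity of degree eight and to an auxiliary inequality with an
exceptional case. We show instead that the comparison is governed by the cubic
\begin{equation}\label{eq:V}
  V(z)=z(z-t)(2z-t)-t(t-1)(z+t-1),
\end{equation}
and that $tW=-4V(a)V(k)$, where $a>k$ are the roots of $z(r+1-z)=\frac{rt}2$.
The factor $V(k)$ is negative by inspection. The same cubic shows that $W\ne0$,
without a separate treatment of $t=2$, $6$ and $22$.

Second, we never follow a root of the quotient polynomial as the parameters
vary. We evaluate that polynomial at the claimed bound, and one chain of
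inequalities gives both the bound and its equality cases.

Third, one estimate on the entries of an eigenvector proves sharpness in both
$(ii)$ and $(iii)$. It removes the need for the inequality $3k\le r$, whose
proof in~\cite{OS} takes another expansion of degree five. In $(i)$, completing
a square replaces an estimate of the Dirichlet kernel.

Section~\ref{sec:def} lists the standard facts that we need, and
Section~\ref{sec:main} proves Theorem~\ref{thm:main}. In
Section~\ref{sec:remark} we use $V$ to answer a question from~\cite{OS}.

\section{Definitions and Tools}\label{sec:def}

A partition of $V(G)$ divides the Laplacian matrix into blocks. The average row
sums of these blocks form the \emph{Laplacian quotient matrix} $Q$. The
partition is \emph{equitable} if each block has constant row sums.

\begin{thm}[see {\cite[Chapter 2]{BH}}]\label{thm:interlace}
The eigenvalues of $Q$ are real, and the second smallest is at least $\mu_2(G)$.
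If the partition is equitable, then the Laplacian spectrum of $G$ consists of
the eigenvalues of $Q$ and of eigenvalues whose eigenvectors sum to zero on
every part.
\end{thm}

We also use the following elementary facts. A $d$-regular graph $G$ satisfies
$\lambda_{\min}(G)\ge-d$ and
\begin{equation}\label{eq:comp}
  \lambda_2(\overline G)=-1-\lambda_{\min}(G).
\end{equation}
If $d<t$ and $dt$ is even, then there is a $d$-regular graph on $t$ vertices. If
$2j<t$, then the circulant graph on $\mathbb Z_t$ with steps $1,\dots,j$ is
$2j$-regular, and its eigenvalues have the form $\sum_{i=1}^{j}2\cos i\theta$
with $\theta$ real.

\section{Main Results}\label{sec:main}

Write $N=r+1$. Before Subsection~\ref{sec:large} we assume, unless stated
otherwise, that $2\le t<\frac{r+2}{2}$, that is, $2\le t\le\frac N2$. We work
with Laplacian eigenvalues, so we set
\[
  k=r-\psi(r,t),\qquad \ell=r-\eta_0,\qquad \beta=r-\pbd(r,t),\qquad
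  m=\max\{k,\beta\}.
\]
The function $f(z)=z(N-z)$ is strictly increasing for $z\le\frac N2$. The
numbers $k$ and $\ell$ are less than $\frac N2$ and satisfy
\begin{equation}\label{eq:f}
  f(k)=\tfrac{rt}{2},\qquad f(\ell)=t(t-1),\qquad f(t)+f(\ell)=rt.
\end{equation}
Comparing values of $f$ and using $2\le t<\frac{r+2}{2}$, we get
\begin{equation}\label{eq:order}
  0<\ell<k<t,\qquad \tfrac t2\le k<\tfrac r2,\qquad \ell<t-1.
\end{equation}
The substitution $x=r-z$ turns~\eqref{eq:psibd} into
\[
  h(z)=(N-z)(\ell-z)+(t-1)(t-z),
\]
so $\beta$ is the smaller root of $h$. As $h(t)<0$, we have $\beta<t$, and
\begin{equation}\label{eq:hsign}
  h(z)\text{ has the sign of }\beta-z\text{ for all }z\le t.
\end{equation}
Also $h(\frac r2)<0$, because $\frac r2-\ell>\frac12\ge t-\frac r2$ and
$N-\frac r2>t-1$. Therefore $m<t$ and $m<\frac r2$.

\subsection{The quotient of a cut}\label{sec:quot}

Let $G$ be a connected $r$-regular graph with $\kappa(G)\le t$. Since $t<r$, it
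has a vertex cut $S_0$ with $|S_0|\le t$. Every component of $G-S_0$ has at
least $N-|S_0|$ vertices, so we can move $t-|S_0|$ vertices of a component into
the cut without emptying that component. This gives a partition $\{A,S,B\}$ of
$V(G)$ into nonempty sets with $|S|=t$ and $e(A,B)=0$. Put
\[
  p=e(A,S),\qquad q=e(B,S),\qquad x=\frac{p}{|A|},\qquad y=\frac{q}{|B|},
\]
and name the sides so that $0<y\le x\le t$. The average degree inside $A$ is
$r-x$, so $|A|\ge N-x$, and similarly $|B|\ge N-y$. Hence
\begin{equation}\label{eq:constraints}
  p\ge f(x),\qquad q\ge f(y),\qquad p+q\le rt.
\end{equation}
Equality holds in these, respectively, when $A$ is a clique, when $B$ is a
clique, and when $S$ is independent, and only then. The Laplacian quotient
matrix is
\[
  Q=\begin{pmatrix} x&-x&0\\ -p/t&(p+q)/t&-q/t\\ 0&-y&y\end{pmatrix},
\]
and $t\det(zI-Q)=z\,g(z)$, where
\begin{equation}\label{eq:g}
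  g(z)=t(x-z)(y-z)+p(y-z)+q(x-z).
\end{equation}
Let $\gamma$ be the smaller root of $g$. Since $g(0)>0$ and
$g(x)=p(y-x)\le0$, we have $0<\gamma\le x$. By Theorem~\ref{thm:interlace},
\begin{equation}\label{eq:gamma}
  \mu_2(G)\le\gamma\le x.
\end{equation}
Two choices of the parameters will matter:
\begin{equation}\label{eq:ends}
\begin{aligned}
  (x,y,p,q)&=(k,k,f(k),f(k)) &&\text{gives}\quad g(z)=t(k-z)(r+k-z),\\
  (x,y,p,q)&=(t,\ell,f(t),f(\ell)) &&\text{gives}\quad g(z)=t\,h(z).
\end{aligned}
\end{equation}
The smaller roots are $k$ and $\beta$, respectively.

\subsection{The bound}

\begin{prop}\label{prop:bound}
With the notation above, $\mu_2(G)\le m$. If equality holds, then $A$ and $B$
are cliques, $S$ is independent, and $(x,y,m)$ is either $(k,k,k)$ or
$(t,\ell,\beta)$.
\end{prop}

The proof rests on the convexity of a cubic polynomial.

\begin{lem}\label{lem:convex}
Let $k<x\le t$, and define $w\in[\ell,k)$ by $f(x)+f(w)=rt$. Then
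\[
  \Gamma(x,w):=t(x-m)(w-m)+f(x)(w-m)+f(w)(x-m)\le0,
\]
and equality implies $(x,w,m)=(t,\ell,\beta)$.
\end{lem}

\begin{proof}
The number $w$ exists by~\eqref{eq:f}. For any pair with $f(x)+f(w)=rt$, the sum
$s=x+w$ satisfies
\[
  2xw=s^2-Ns+rt,\qquad\text{and so}\qquad (x-w)^2=2Ns-s^2-2rt.
\]
This applies to $(k,k)$, to $(t,\ell)$ and to the given pair. The last
expression is strictly increasing for $s\le N$, so $0<x-w\le t-\ell$ gives
$2k<s\le t+\ell$, with $s=t+\ell$ only for $(x,w)=(t,\ell)$. Moreover, each of
the three pairs satisfies $\Gamma(x,w)=xw(2N+t-s)-tm(s+r-m)=c(s)$, where
\[
  c(s)=\tfrac12(s^2-Ns+rt)(2N+t-s)-tm(s+r-m).
\]
Since $c''(s)=3(N-s)+t$, the function $c$ is strictly convex on $[2k,t+\ell]$.
By~\eqref{eq:ends} and~\eqref{eq:hsign},
\[
  c(2k)=t(k-m)(r+k-m)\le0,\qquad c(t+\ell)=t\,h(m)\le0.
\]
Hence $c$ is negative inside the interval, and $c(t+\ell)=0$ only if $m=\beta$.
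\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Suppose that $\mu_2(G)\ge m$. By~\eqref{eq:gamma} we have $m\le\gamma\le x$, so
$g(m)\ge0$.

If $x=m$, then $\mu_2(G)=m$, and $0\le g(m)=p(y-x)$ gives $y=m$. Now
\[
  rt=2f(k)\le2f(m)\le p+q\le rt,
\]
so $m=k$ and equality holds throughout~\eqref{eq:constraints}.

If $x>m$, take $w$ as in Lemma~\ref{lem:convex}. By~\eqref{eq:constraints} we
have $f(y)\le q\le rt-f(x)=f(w)$, so $y\le w<m$. Therefore
\begin{align*}
  0\le g(m)&=q(x-m)-(m-y)\bigl(p+t(x-m)\bigr)\\
  &\le f(w)(x-m)-(m-w)\bigl(f(x)+t(x-m)\bigr)=\Gamma(x,w)\le0.
\end{align*}
Equality in the middle step forces $q=f(w)$, $y=w$ and $p=f(x)$, so equality
again holds throughout~\eqref{eq:constraints}. The lemma gives
$(x,y,m)=(t,\ell,\beta)$. Finally, $g(m)=0$ gives $\mu_2(G)\le\gamma\le m$.
\end{proof}

\subsection{A cubic that compares the two endpoints}

Put $a=N-k$, so that $a>t$. The roots of $z^2-Nz+\frac{rt}2$ are $a$ and $k$.
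Thus $2ak=t(a+k-1)$, which we use in the two equivalent forms
\begin{equation}\label{eq:ak}
  k(2a-t)=t(a-1),\qquad (t-k)(2a-t)=t(a-t+1).
\end{equation}

\begin{prop}\label{prop:sign}
The numbers $k-\beta$, $V(a)$ and $W(r,t)$ have the same sign.
\end{prop}

\begin{proof}
Let $\delta=(t-1)(t-k)/a>0$. Then $h(k)=a(\ell-k+\delta)$. By~\eqref{eq:hsign},
$k-\beta$ has the sign of $(k-\delta)-\ell$, and hence that of
$f(k-\delta)-f(\ell)$. We have
\[
  f(k)-f(\ell)=f(t)-f(k)=(t-k)(a-t),\qquad
  f(k)-f(k-\delta)=\delta(a-k+\delta).
\]
Subtract, and write $a-k=(a-t)+(t-k)$. This gives
\begin{align*}
  f(k-\delta)-f(\ell)&=(a-t)(t-k-\delta)-\delta(t-k+\delta)\\
  &=\frac{(a-t)(t-k)(a-t+1)}{a}-\frac{(t-1)(t-k)^2(a+t-1)}{a^2}
   =\frac{(t-k)^2}{ta^2}\,V(a),
\end{align*}
where the last step uses the second form of~\eqref{eq:ak}. So $k-\beta$ has the
sign of $V(a)$.

To bring in $W$, divide $V(z)=2z^3-3tz^2+tz-t(t-1)^2$ by $z^2-Nz+\frac{rt}2$.
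The quotient is $2z+2N-3t$ and the remainder is $2Xz-tY$, where
\[
  X=N^2-t(2r+1),\qquad Y=(t-1)^2+r\bigl(N-\tfrac{3t}{2}\bigr).
\]
Hence $V(a)V(k)=(2Xa-tY)(2Xk-tY)=t(2rX^2-2NXY+tY^2)$. On the other hand, for all
$r$ and $t$,
\begin{equation}\label{eq:form}
  W(r,t)=-4\bigl(2rX^2-2NXY+tY^2\bigr).
\end{equation}
Indeed, with $u=t-1$, the right side is $4X(2NY-2rX)-t(2Y)^2$, that is,
\[
  4(r^2-2ur-u)\bigl(tr^2+(2u^2-t)r+2u^2\bigr)-t\bigl(2r^2-(3u+1)r+2u^2\bigr)^2.
\]
The terms in $r^4$ cancel, and the coefficients of $r^3$, $r^2$, $r$ and $1$ are
\[
  4u(3u+1),\quad -(3u+1)(11u^2+1),\quad 4u(3u+1)(u^2-u+1),\quad -4u^3(u^2+u+2),
\]
as in~\eqref{eq:W}. Thus $tW(r,t)=-4V(a)V(k)$. Since $\frac t2\le k<t$, we see
from~\eqref{eq:V} that $V(k)<0$. So $W(r,t)$ has the sign of $V(a)$.
\end{proof}

\begin{prop}\label{prop:nonzero}
If $r$ and $t$ are any integers with $2\le t<r$, then $W(r,t)\ne0$.
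\end{prop}

\begin{proof}
Suppose first that $t<\frac{r+2}{2}$ and $W(r,t)=0$. Then $2Xa-tY=V(a)=0$. As
$Y>0$, the number $a$ is rational. Hence $2a-N=\sqrt{N^2-2rt}$ is an integer
with the parity of $N$, and so $a$ and $k$ are integers. Multiplying $V(a)=0$ by
$k/t$ and using the first form of~\eqref{eq:ak}, we obtain
\[
  a(a-t)(a-1)=k(t-1)(a+t-1).
\]
Modulo $a-1$ we have $kt\equiv2k$ by~\eqref{eq:ak}, so this equation gives
\[
  0\equiv kt(t-1)\equiv2k(t-1)\equiv2k\pmod{a-1}.
\]
But $a-1=r-k>k>0$, so $a-1=2k$. Then~\eqref{eq:ak} gives $a=\frac{3t}{2}$, and
$V(a)=-\frac t2(2t^2-7t+2)$. This is not zero, because the discriminant $33$ is
not a square. We have reached a contradiction.

Now let $t\ge\frac{r+2}{2}$, so that $X\le1-t<0$. If $Y\ge0$,
then~\eqref{eq:form} shows that $W(r,t)<0$. If $Y<0$, then $3t>2N$, so
$2rt>\frac43rN\ge N^2$. The quadratic form in the parentheses
of~\eqref{eq:form} is then positive definite, and again $W(r,t)<0$.
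\end{proof}

\subsection{Sharpness and the extremal graphs}

One construction serves for both $(ii)$ and $(iii)$.

\begin{prop}\label{prop:construct}
Let $x$ and $y$ be integers with $1\le y\le x\le t$, $f(x)+f(y)=rt$ and
$t\mid f(x)$. Let $\gamma$ be the smaller root of~\eqref{eq:g} with $p=f(x)$ and
$q=f(y)$. If $\gamma\le\frac r2$, then some connected $r$-regular graph $G$ has
$\kappa(G)\le t$ and $\mu_2(G)=\gamma$.
\end{prop}

\begin{proof}
Take an independent set $S=\mathbb Z_t$ and cliques $A$ and $B$ of orders $N-x$
and $N-y$. Join the $i$th vertex of $A$ to $ix+1,\dots,ix+x$ modulo $t$. These
blocks run through $f(x)$ consecutive integers, so each vertex of $S$ gets
$f(x)/t$ neighbors in $A$. Do the same for $B$ with $y$ in place of $x$. The
resulting graph $G$ is connected and $r$-regular, $S$ is a cut, and
$\{A,S,B\}$ is equitable with quotient matrix $Q$. By
Theorem~\ref{thm:interlace}, it remains to prove that $\lambda<\frac r2$ for
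every adjacency eigenvalue $\lambda>0$ with an eigenvector $v$ that sums to zero
on each part.

Let $M=\max_{s\in S}|v(s)|$. Since $v$ sums to zero on $S$, its sum over any
subset of $S$ has absolute value at most $\frac12\sum_{s\in S}|v(s)|\le\frac{tM}2$.
For $u\in A\cup B$, the other vertices of the clique of $u$ contribute $-v(u)$
to the eigenvalue equation at $u$. Hence
\[
  (\lambda+1)|v(u)|=\Bigl|\sum_{s\in S,\ s\sim u}v(s)\Bigr|\le\frac{tM}{2}.
\]
In particular $M>0$. The equation at a vertex $s\in S$ with $|v(s)|=M$ now gives
$\lambda M\le\frac{rtM}{2(\lambda+1)}$. Thus
$\lambda(\lambda+1)\le\frac{rt}{2}<\frac r2\bigl(\frac r2+1\bigr)$, and
$\lambda<\frac r2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(ii)$]
Proposition~\ref{prop:sign} gives $m=k>\beta$, so $\psi(r,t)=r-k$ is a threshold
by Proposition~\ref{prop:bound}. Our $k$ is the only solution of
$f(z)=\frac{rt}{2}$ in $[1,\frac r2]$, and it satisfies $2k(k-1)=r(2k-t)$. The
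arithmetic condition in $(ii)$ therefore says precisely that $r$ is even and $k$
is an integer. If it holds, Proposition~\ref{prop:construct} with $x=y=k$
gives an extremal graph, by~\eqref{eq:ends} and $k<\frac r2$.

Conversely, let $G$ be extremal. By Proposition~\ref{prop:bound}, $S$ is
independent and $A$ and $B$ are cliques of order $N-k$. So $k$ is an integer and
$G$ has $2(N-k)+t$ vertices. The vector $\mathbf 1_A-\mathbf 1_B$ is orthogonal
to the all-ones vector, and its adjacency Rayleigh quotient is
$r-k=\lambda_2(G)$. It is therefore an eigenvector. It vanishes on $S$, so every
vertex of $S$ has equally many neighbors in $A$ and in $B$. That number is
$\frac r2$, and $r$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(iii)$]
This time $m=\beta>k$. Hence $\pbd(r,t)<\psi(r,t)$, and $\pbd(r,t)$ is a
threshold by Proposition~\ref{prop:bound}. Put
$D=\sqrt{N^2-4t(t-1)}=N-2\ell$, so that $0<D<N$. If $D$ is an integer, then it
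has the parity of $N$, and so $1\le D\le r-1$. The arithmetic condition in
$(iii)$ therefore says precisely that $\ell$ is an integer. If it holds,
Proposition~\ref{prop:construct} with $(x,y)=(t,\ell)$ gives an extremal graph,
by~\eqref{eq:ends} and $\beta<\frac r2$.

Conversely, in an extremal graph Proposition~\ref{prop:bound} shows that $S$ is
independent and that $A$ and $B$ are cliques of orders $N-t$ and
$N-\ell=\frac{N+D}{2}$. So $\ell$ is an integer and the graph has
$\frac{3N+D}{2}$ vertices. The clique $A$ is the smaller one, and $x=t$ means
that it is completely joined to $S$.
\end{proof}

\subsection{Large cuts}\label{sec:large}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(i)$]
A graph that is $r$-regular with $\kappa\le t<r$ is not complete, so $r-t$ is a
threshold by~\eqref{eq:fiedler}. Put $d=N-t$; then $2\le d<t$. Let
$\varepsilon\in\{0,1\}$ be the parity of $dt$. We choose two
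$(d+\varepsilon)$-regular graphs $F$ and $C$, of orders $2d+\varepsilon$ and
$t$, such that $\overline F$ is disconnected and both $F$ and $C$ have
$\lambda_{\min}\ge-d$.

If $\varepsilon=0$, let $F=K_{d,d}$ and let $C$ be any $d$-regular graph on $t$
vertices.

If $\varepsilon=1$, then $d$ and $t$ are odd, so $d\ge3$ and $t\ge d+2$. Let $F$
be $K_{d,d+1}$ with a perfect matching added on the larger side. On vectors that
are constant on each side, its adjacency matrix has eigenvalues $d+1$ and $-d$.
On vectors that sum to zero on each side only the matching acts, and the
eigenvalues lie in $\{0,\pm1\}$. Let $C$ be the circulant on $\mathbb Z_t$ with
steps $1,\dots,\frac{d+1}{2}$. Since
$2\cos\theta+2\cos2\theta=(2\cos\theta+\frac12)^2-\frac94$, and each of the other
$\frac{d-3}{2}$ terms of an eigenvalue is at least $-2$, we have
$\lambda_{\min}(C)\ge-\frac94-(d-3)>-d$.

In both cases let $G$ be the complement of the disjoint union of $F$ and $C$. It
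is connected and regular of degree $d+t-1=r$. Deleting $V(C)$ leaves
$\overline F$, so $\kappa(G)\le t$. By~\eqref{eq:comp} we have
$\lambda_2(G)\le d-1=r-t$, and so $G$ is extremal.
\end{proof}

Together with Proposition~\ref{prop:nonzero}, this completes the proof of
Theorem~\ref{thm:main}.

\section{Concluding Remarks}\label{sec:remark}

O and Sui~\cite[Section 4]{OS} checked for $r\le400$ that $W(r,t)$ changes sign
at most once in the range $2\le t<\frac{r+2}{2}$, and they asked for a proof for
all $r$. The cubic $V$ supplies one.

\begin{cor}
Let $2\le t'<t<\frac{r+2}{2}$. If $W(r,t)>0$, then $W(r,t')>0$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:sign} and~\eqref{eq:V}, $W(r,t)>0$ is equivalent to
\[
  \frac{a}{a+t-1}\cdot\frac{a-t}{t}\cdot\frac{2a-t}{t-1}>1,
  \qquad\text{where}\quad a=\frac{r+1+\sqrt{(r+1)^2-2rt}}{2}.
\]
Each of the three factors is positive, increasing in $a$ and decreasing in $t$.
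For fixed $r$, the number $a$ is itself decreasing in $t$.
\end{proof}

Theorem~\ref{thm:main} does not give the sharp threshold when the arithmetic
conditions in $(ii)$ and $(iii)$ fail, and our argument does not address that
problem. The bounds of Wang and Zhou~\cite{WZ}, which use finer partitions, are
a step in that direction for large $r$.

\end{document}
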